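\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbf R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

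\begin{document}

\title[The Albanese relative canonical ring]{A short proof of the derived invariance of the Albanese relative canonical ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caucci, Lombardi and Pareschi on the derived invariance of the Albanese relative canonical ring. The invariance is read off from the endomorphisms of the Fourier--Mukai kernel over open subsets of the base. The accompanying decomposition of direct images of pluricanonical bundles comes from a lemma on nef subsheaves of a pullback, which replaces the Chen--Jiang decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Orlov proved that derived equivalent smooth complex projective varieties have isomorphic canonical rings \cite[Corollary 2.1.9]{O}. His argument is brief: pluricanonical sections are morphisms between Fourier--Mukai kernels, and their product is composition. Caucci, Lombardi and Pareschi \cite{CLP} found the counterpart of this theorem for the Albanese map $a_X\colon X\to\Alb X$, that is, for the algebra $\mathcal R(a_X)$, where
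\[
\mathcal R(f)=\bigoplus_{m\ge0}f_*\omega_X^{\otimes m}
\]
for a morphism $f$ with source $X$. The purpose of this note is to prove their theorem by running Orlov's argument locally on the base.

We first recall the statements, which are Theorems A, B and C of \cite{CLP}. The main one is Theorem \ref{C}. Assume that $\kappa(X)\ge0$ (see \S\ref{negative} for the remaining case), and let $Z_X$ be a smooth model of the base of the Iitaka fibration. There is a quotient map $\pi_X\colon\Alb X\to\Alb Z_X$, dual to an inclusion $\Pic^0Z_X\subseteq\Pic^0X$. The \emph{Albanese--Iitaka morphism} is
\[
c_X=\pi_X\circ a_X\colon X\longrightarrow \Alb Z_X .
\]
Let $\Phi\colon D(X)\to D(Y)$ be an exact $\CC$-linear equivalence of bounded derived categories, so that $\kappa(Y)=\kappa(X)$, and let
\[
\varphi\colon\Aut^0X\times\Pic^0X\xrightarrow{\ \sim\ }\Aut^0Y\times\Pic^0Y
\]
be its Rouquier isomorphism. We write $\varphi(\alpha)=\beta$ to mean that $\varphi(\id_X,\alpha)=(\id_Y,\beta)$, and likewise for subsets.

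\begin{theoremalpha}\label{A}
\textup{(a)} One has $\varphi(\Pic^0Z_X)=\Pic^0Z_Y$.

Let $\widehat\varphi\colon\Alb Z_Y\to\Alb Z_X$ be the dual isomorphism. After composing $a_Y$ with a suitable translation, the following hold.

\textup{(b)} $\widehat\varphi(c_Y(Y))=c_X(X)$.

\textup{(c)} If $X\to X'\to\Alb Z_X$ and $Y\to Y'\to\Alb Z_Y$ are the Stein factorizations of $c_X$ and $c_Y$, then $\widehat\varphi$ lifts to an isomorphism $Y'\to X'$.
\end{theoremalpha}

The same choice of $a_Y$ is used in the next two statements.

\begin{theoremalpha}\label{B}
\textup{(a)} The graded $\OO_{\Alb Z_Y}$-algebras $\widehat\varphi^*\mathcal R(c_X)$ and $\mathcal R(c_Y)$ are isomorphic.

\textup{(b)} For all $m,k\in\ZZ$ there is an isomorphism of $\OO_{\Alb Z_Y}$-modules
\[
\bigoplus_{i-j=k}\widehat\varphi^*R^ic_{X*}(\Omega_X^j\otimes\omega_X^{\otimes m})\cong\bigoplus_{i-j=k}R^ic_{Y*}(\Omega_Y^j\otimes\omega_Y^{\otimes m}).
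\]
\end{theoremalpha}

Since $\Alb X$ and $\Alb Y$ need not be isomorphic, the result for $\mathcal R(a_X)$ has two parts: up to torsion twists this algebra comes from $\Alb Z_X$, and the algebra it comes from is a derived invariant. Let $P_\alpha$ be the line bundle corresponding to $\alpha\in\Pic^0X$, and put
\begin{gather*}
G_X=\{\alpha\in\Pic^0X\mid H^0(X,\omega_X^{\otimes m}\otimes P_\alpha)\ne0\text{ for some }m\ge1\},\\
\G_{X,m,\alpha}=c_{X*}(\omega_X^{\otimes m}\otimes P_{-\alpha}).
\end{gather*}

\begin{theoremalpha}\label{C}
\textup{(a)} The set $G_X$ is a group, and $G_X=\Pic^0Z_X\oplus H_X$ for some finite subgroup $H_X$. For any such $H_X$ and every $m\ge1$,
\begin{equation}\label{eq:main}
a_{X*}\omega_X^{\otimes m}\cong\bigoplus_{\alpha\in H_X}\pi_X^*\G_{X,m,\alpha}\otimes P_\alpha .
\end{equation}
A decomposition into nonzero twisted pullbacks, with twists distinct modulo $\Pic^0Z_X$, is unique up to order and up to moving elements of $\Pic^0Z_X$ from one tensor factor to the other. The graded $\OO_{\Alb Z_X}$-algebra
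\[
\U_X=c_{X*}\OO_X\oplus\bigoplus_{m\ge1}\bigoplus_{\alpha\in H_X}\G_{X,m,\alpha}
\]
is finitely generated.

\textup{(b)} One has $\varphi(G_X)=G_Y$, and $H_Y=\varphi(H_X)$ is a complement of $\Pic^0Z_Y$ in $G_Y$. With this choice there is an isomorphism of graded $\OO_{\Alb Z_Y}$-algebras
\[
\widehat\varphi^*\U_X\cong\U_Y
\]
carrying $\widehat\varphi^*\G_{X,m,\alpha}$ onto $\G_{Y,m,\varphi(\alpha)}$ for all $m\ge1$ and $\alpha\in H_X$. In particular, the number $N_X(m)$ of nonzero summands in \eqref{eq:main} equals $N_Y(m)$.
\end{theoremalpha}

In \cite{CLP}, Theorem \ref{A} has its own geometric proof. For Theorems \ref{B} and \ref{C}, an identity of kernels is put in a family over $\Pic^0Z_X$, the Fourier--Mukai--Poincar\'e transforms of the direct images are compared, and the transform is inverted. Multiplicativity is then checked fiberwise by means of generic vanishing. The decomposition \eqref{eq:main} is deduced from the Chen--Jiang decomposition \cite{CJ,PPS,LPS} and the structure theorem for non-vanishing loci \cite[Theorem 11.2]{HPS}. We replace all of this with two observations.

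\medskip
\noindent{\bf Localization.} Suppose that $X$ and $Y$ map to a variety $B$, and that the kernel $\E$ of $\Phi$ is supported \emph{set-theoretically} on $X\times_BY$. Over an open subset $U\subseteq B$, pluricanonical sections on either side are morphisms from $\E$ to one and the same twist of $\E$. This identifies them, compatibly with products. A function on $U$ acts on $\E$ in two ways, and the difference is nilpotent. The endomorphism ring of $\E$ over $U$ is reduced, so the identification is $\OO_B$-linear. All the isomorphisms of sheaves above, and the isomorphism of Stein factorizations, are instances of the resulting Proposition \ref{prop:local}.

\medskip
\noindent{\bf Nef subsheaves.} Restriction to the generic fiber of the Iitaka fibration embeds $a_{X*}\omega_X^{\otimes m}$ in a sum of twisted pullbacks from $\Alb Z_X$. A nef subsheaf of such a sum is again such a sum (Lemma \ref{lem:nef}). This gives \eqref{eq:main} for all $m\ge1$ at once.

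\medskip
The first observation uses no positivity. For Theorem \ref{C}(a) we quote three substantial results (\S\ref{inputs}): nefness of $a_{X*}\omega_X^{\otimes m}$, the theorems of Kawamata and Cao--P\u aun on varieties of Kodaira dimension zero, and finite generation. The original proof rests on the same foundations. Indeed, nefness follows from the generic vanishing theorem used in \cite{CLP}, and the Kodaira dimension zero case is an ingredient of \cite[Theorem 11.2]{HPS}. Inputs of this depth are unavoidable, because Theorem \ref{C}(a) implies both the Cao--P\u aun theorem for $\kappa(X)=0$ and the finite generation of canonical rings.

Several ideas below come from earlier work. The use of the support of the kernel goes back to Kawamata \cite{Ka2} and, for canonical fibrations, to Toda \cite{T}. Lemma \ref{lem:support} is a form of results in \cite[Theorem 5.2]{LO1} and \cite[\S3]{CLP}, and the argument with determinants on curves is adapted from the latter. Closest to \S\ref{sec:local} are the papers of Lieblich--Olsson \cite{LO2} and Caucci--Lombardi \cite[\S3]{CL}. They restrict the equivalence to open subsets of the base and, over a dense open subset, descend the kernel to the fiber product. Our point is that no such descent is needed, so the argument works over the whole base. Lemma \ref{lem:stable} is due to Lombardi \cite[Proposition 3.1]{Lo}, Theorem \ref{A}(a) appears in \cite{CaPa}, and the group $G_X$ was studied by Chen and Hacon \cite{CH}. The decomposition \eqref{eq:main} was first obtained, from the Chen--Jiang decomposition, in \cite{CaPa} for $m=1$ and in \cite[Theorem D]{LPS} for $m\ge2$. We prove whatever we need of these results, and no result of \cite{CLP} is used.

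Theorem \ref{C}(a) is proved in \S\ref{sec:dec}. The localization argument is in \S\ref{sec:local}, which is independent of \S\ref{sec:dec}. The remaining statements are deduced in \S\ref{sec:end}.

\section{Background material}

Varieties are smooth, irreducible and projective, and are defined over $\CC$ unless another field is named. We identify $\Pic^0X$ with $\Pic^0(\Alb X)$, and write $P_\alpha$ for the line bundle on either $X$ or $\Alb X$, or on $\Alb Z_X$ when $\alpha\in\Pic^0Z_X$. Rigidifying at the origin of $\Alb X$ gives commutative and associative isomorphisms $P_\alpha\otimes P_{\alpha'}\cong P_{\alpha+\alpha'}$, which define the product in $\U_X$. For $Y$ we write $Q_\beta$.

\subsection{Derived equivalences}\label{derived}
We refer to \cite[Chapter 5]{Huy} for the following facts. Let $p$ and $q$ be the projections of $X\times Y$. By Orlov's theorem, $\Phi\cong\R q_*(\E\otimes p^*(-))$ for an object $\E\in D(X\times Y)$. Tensor products and pullbacks of complexes are derived. The varieties $X$ and $Y$ have the same dimension $n$, and
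\begin{equation}\label{eq:serre}
\E\otimes p^*\omega_X\cong\E\otimes q^*\omega_Y .
\end{equation}
Convolution with the invertible kernel $\E$, on one side or the other, gives equivalences
\[
D(X\times X)\xrightarrow{\ \Psi_X\ }D(X\times Y)\xleftarrow{\ \Psi_Y\ }D(Y\times Y).
\]
Both send the structure sheaf of the diagonal to $\E$. The functor $\Psi_X$ commutes with automorphisms of the first factor and with tensoring by objects pulled back from it. The same holds for $\Psi_Y$ and the second factor. In particular, if $\delta$ is the diagonal of $X$, then $\Psi_X(\delta_*\W)\cong\E\otimes p^*\W$ functorially in $\W\in D(X)$. We also use the Hochschild--Kostant--Rosenberg isomorphism $\delta^*\delta_*\OO_X\cong\bigoplus_j\Omega_X^j[j]$; see \cite{Cal}.

\subsection{The Rouquier isomorphism}
The map $\varphi$ is an isomorphism of algebraic groups \cite{R}. It is characterized \cite[Lemma 3.1]{PS1} by
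\begin{equation}\label{eq:rouquier}
\varphi(f,\alpha)=(h,\beta)\iff(f\times\id)^*\E\otimes p^*P_\alpha\cong(\id\times h)_*\E\otimes q^*Q_\beta .
\end{equation}
We say that line bundles $L$ on $X$ and $M$ on $Y$ are \emph{matched} if $\E\otimes p^*L\cong\E\otimes q^*M$. Matched pairs are closed under tensor products and inverses. By \eqref{eq:serre} and \eqref{eq:rouquier}, if $\varphi(\alpha)=\beta$, then $\omega_X^{\otimes m}\otimes P_\alpha$ and $\omega_Y^{\otimes m}\otimes Q_\beta$ are matched for all $m\in\ZZ$.

\subsection{Direct images of pluricanonical bundles}\label{inputs}
A coherent sheaf is \emph{nef} if, after any pullback to a smooth projective curve, all its invertible quotients have nonnegative degree.

\begin{theorem}[{\cite[Theorem 1.10]{PS2}, \cite[Theorem 4.1]{PP}}]\label{thm:nef}
If $f\colon X\to A$ is a morphism to an abelian variety and $m\ge1$, then $f_*\omega_X^{\otimes m}$ is a GV-sheaf, and hence is nef.
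\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Ka1}; \cite{CP}, in the form of \cite[Corollary 4.3 and Theorem 5.2]{HPS}}]\label{thm:zero}
Let $F$ be a variety with $\kappa(F)=0$. Then $a_F$ is surjective with connected fibers. For $m\ge1$ the sheaf $\mathcal T_m=a_{F*}\omega_F^{\otimes m}$ is zero or a homogeneous vector bundle, and $\mathcal T_m\cong\OO_{\Alb F}$ if $H^0(F,\omega_F^{\otimes m})\ne0$.
\end{theorem}

In this situation, fix $e\ge1$ with $H^0(F,\omega_F^{\otimes e})\ne0$. Then
\begin{equation}\label{eq:torsion}
\text{every nonzero }\mathcal T_m\text{ is an $e$-torsion element of }\Pic^0(\Alb F).
\end{equation}
Indeed, the $me$-th plurigenus of a general fiber of $a_F$ is $1$, so $\mathcal T_m$ has rank one and lies in $\Pic^0(\Alb F)$. The multiplication map $\mathcal T_m^{\otimes e}\to\mathcal T_{me}\cong\OO$ is nonzero, hence an isomorphism.

\begin{theorem}[{\cite[Theorem 1.2]{BCHM} together with \cite{FM}}]\label{thm:fg}
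For a morphism of varieties $f\colon X\to B$, the $\OO_B$-algebra $\mathcal R(f)$ is finitely generated.
\end{theorem}

\subsection{The Albanese--Iitaka morphism}\label{iitaka}
Here and in \S\ref{sec:dec} we write $a,c,\pi,Z$ without the subscript $X$, and set $A=\Alb X$, $B=\Alb Z$ and $K=\ker\pi$. Choose a model $\widetilde X\to Z$ of the Iitaka fibration such that a multiple of the canonical divisor of $\widetilde X$ is the sum of an effective divisor and the pullback of a big divisor on $Z$. By Kodaira's lemma, if $\Theta$ is an ample line bundle on $B$, then
\begin{equation}\label{eq:kodaira}
H^0(X,\omega_X^{\otimes l}\otimes c^*\Theta^{-1})\ne0\quad\text{for some }l\ge1 .
\end{equation}

Let $\kk$ be an algebraic closure of $\CC(Z)$ and let $F=\widetilde X\times_Z\Spec\kk$. This is a variety of Kodaira dimension zero over $\kk$. Theorem \ref{thm:zero} applies to it, since $\kk\cong\CC$ as an abstract field. Let $\eta\colon\Spec\kk\to Z\to B$ be the natural map and put $A_\eta=A\times_B\Spec\kk$. The next lemma is standard; compare \cite[Lemma 11.1]{HPS}.

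\begin{lemma}\label{lem:iitaka}
The homomorphism $\pi$ is surjective, $K$ is connected, and the induced map $g\colon F\to A_\eta$ is surjective.
\end{lemma}

\begin{proof}
The image of $Z$ generates $B$, so $\pi$ is surjective. Since $a_F$ is surjective, the image of $F$ in $A_\kk$ is a translate of an abelian subvariety. This subvariety is the closure of its torsion points, so it equals $K'_\kk$ for an abelian subvariety $K'\subseteq K$. The map $\widetilde X\to A/K'$ is constant on $F$. It therefore factors rationally through $Z$, and hence through $B$. Thus $A\to A/K'$ factors through $\pi$, and $K=K'$.
\end{proof}

Consequently $0\to\Pic^0Z\to\Pic^0X\to\Pic^0K\to0$ is exact. As a sequence of abstract groups it splits, because $\Pic^0Z$ is divisible.

\section{Decomposition of direct images}\label{sec:dec}

\subsection{Restriction to the generic fiber}

\begin{lemma}\label{lem:embed}
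There are a quasi-coherent sheaf $\V$ on $B$ and a finite subgroup $\Gamma\subseteq\Pic^0X$ with $\Gamma\cap\Pic^0Z=0$ such that, for every $m\ge1$, the sheaf $a_*\omega_X^{\otimes m}$ embeds in $\bigoplus_{\alpha\in\Gamma}\pi^*\V\otimes P_\alpha$.
\end{lemma}

\begin{proof}
By birational invariance we may assume $X=\widetilde X$. Identify $A_\eta$ with $K_\kk$ by a translation, so that $g=\varepsilon\circ a_F$ for a surjective homomorphism $\varepsilon\colon\Alb F\to K_\kk$. Factoring $\varepsilon$ as a quotient with connected kernel followed by an isogeny, we see that for $\mathcal T\in\Pic^0(\Alb F)$
\[
\varepsilon_*\mathcal T\cong\bigoplus_{P\in\Pic^0K_\kk,\ \varepsilon^*P\cong\mathcal T}P .
\]
Take $e$ as in \eqref{eq:torsion}. The line bundles $P\in\Pic^0K_\kk$ with $\varepsilon^*P^{\otimes e}$ trivial form a finite group, because $\varepsilon^*$ has finite kernel. Being torsion, they are defined over $\CC$, and their group lifts isomorphically to a subgroup $\Gamma\subseteq\Pic^0X$.

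Let $\rho\colon A_\eta\to A$ be the projection. By \eqref{eq:torsion} and the formula above, $g_*\omega_F^{\otimes m}$ is a direct summand of $\bigoplus_{\alpha\in\Gamma}\rho^*P_\alpha$. The map $\iota\colon F\to X$ is dominant and $\iota^*\omega_X\cong\omega_F$. Hence
\[
a_*\omega_X^{\otimes m}\hookrightarrow a_*\iota_*\omega_F^{\otimes m}=\rho_*g_*\omega_F^{\otimes m}\hookrightarrow\bigoplus_{\alpha\in\Gamma}\rho_*\OO_{A_\eta}\otimes P_\alpha .
\]
By flat base change, $\rho_*\OO_{A_\eta}=\pi^*\V$ with $\V=\eta_*\OO_{\Spec\kk}$.
\end{proof}

\subsection{Nef subsheaves of a pullback}

\begin{lemma}\label{lem:nef}
Let $\V$ be a quasi-coherent sheaf on $B$, and let $\Gamma\subseteq\Pic^0A$ be a finite subgroup which injects into $\Pic^0K$. Every nef coherent subsheaf $\F\subseteq\bigoplus_{\alpha\in\Gamma}\pi^*\V\otimes P_\alpha$ equals $\bigoplus_{\alpha\in\Gamma}\pi^*\G_\alpha\otimes P_\alpha$ for some coherent subsheaves $\G_\alpha\subseteq\V$.
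\end{lemma}

\begin{proof}
Let $d=\dim K$. The morphism $\pi$ is smooth and projective with trivial relative canonical bundle. So relative duality gives
\[
\Hom(\F,\pi^*\W\otimes P_\alpha)=\Hom\bigl(R^d\pi_*(\F\otimes P_{-\alpha}),\W\bigr),
\]
functorially in the quasi-coherent sheaf $\W$. Apply this to the component $u_\alpha\colon\F\to\pi^*\V\otimes P_\alpha$ of the inclusion, and let $\G_\alpha\subseteq\V$ be the image of the corresponding map. Then $u_\alpha$ factors through $\pi^*\G_\alpha\otimes P_\alpha$, and for every map $\ell\colon\G_\alpha\to\W$
\begin{equation}\label{eq:minimal}
(\pi^*\ell\otimes\id)\circ u_\alpha=0\quad\Longrightarrow\quad\ell=0 .
\end{equation}

Suppose that the inclusion $\F\subseteq\F':=\bigoplus_\alpha\pi^*\G_\alpha\otimes P_\alpha$ is strict. By Nakayama's lemma there are a closed point $z\in A$ and a nonzero linear form on the fiber $\F'(z)$ which kills the image of $\F(z)$. Put $b=\pi(z)$, $S=z+K$ and $N=|\Gamma|$, and consider
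\[
\mu\colon K\longrightarrow S\subseteq A,\qquad t\longmapsto z+Nt .
\]
The sheaf $\mu_*\OO_K$ is the sum of the $N$-torsion elements of $\Pic^0S$. The bundles $P_\alpha|_S$ are pairwise distinct, so we get an inclusion $\bigoplus_\alpha P_\alpha|_S\subseteq\mu_*\OO_K$. By adjunction it trivializes each $\mu^*P_\alpha$, and hence each fiber $P_\alpha(z)$. Our linear form thereby becomes a collection of maps $\ell_\alpha\colon\G_\alpha\to\CC(b)$ to the skyscraper sheaf at $b$, not all zero. Since $\pi^*\CC(b)=\OO_S$, they define
\[
v=\bigl((\pi^*\ell_\alpha\otimes\id)\circ u_\alpha\bigr)_\alpha\colon\F\longrightarrow\bigoplus_\alpha P_\alpha|_S\subseteq\mu_*\OO_K .
\]
By \eqref{eq:minimal}, $v\ne0$. So its adjoint $w\colon\mu^*\F\to\OO_K$ is nonzero.

The fiber of $w$ at $0\in K$ is our linear form composed with $\F(z)\to\F'(z)$, which is zero. Thus the image of $w$ is a nonzero ideal sheaf vanishing at $0$. Let $C$ be the normalization of an irreducible curve in $K$ which passes through $0$ and is not contained in the zero locus of this ideal. The pullback of $\F$ to $C$ then has a quotient $\OO_C(-D)$ with $D>0$. This contradicts nefness.
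\end{proof}

\subsection{Proof of Theorem \ref{C}(a)}\label{proofCa}
By Theorem \ref{thm:nef} and the two lemmas, for each $m\ge1$ we have
\begin{equation}\label{eq:dec}
a_*\omega_X^{\otimes m}\cong\bigoplus_{\alpha\in\Gamma}\pi^*\G_\alpha\otimes P_\alpha .
\end{equation}
Now $\pi_*\OO_A=\OO_B$, the sheaves $R^i\pi_*\OO_A$ are locally free, and $\R\pi_*P_\gamma=0$ for $\gamma\notin\Pic^0Z$. So the projection formula gives
\begin{equation}\label{eq:recover}
\G_{X,m,\gamma}\cong
\begin{cases}
\G_\alpha\otimes P_{\alpha-\gamma}&\text{if }\gamma\in\alpha+\Pic^0Z\text{ with }\alpha\in\Gamma,\\
0&\text{if }\gamma\notin\Gamma+\Pic^0Z.
\end{cases}
\end{equation}
This computation applies to any decomposition whose twists are distinct modulo $\Pic^0Z$. It therefore proves the uniqueness assertion.

Next, if $c_*(\omega_X^{\otimes m}\otimes P_\gamma)\ne0$ for some $m\ge0$, then $\gamma\in G_X$. Indeed, $\omega_X^{\otimes m}\otimes P_\gamma\otimes c^*\Theta^{\otimes j}$ has a nonzero section for $j\gg0$, and we multiply it by the $j$-th power of a nonzero section in \eqref{eq:kodaira}. The case $m=0$ and \eqref{eq:recover} give
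\[
\Pic^0Z\subseteq G_X\subseteq\Gamma+\Pic^0Z .
\]
As $G_X$ is closed under addition and $\Gamma$ is finite, $G_X$ is a group containing $\Pic^0Z$ with finite index. One complement is $\Gamma\cap G_X$.

Let $H_X$ be any complement. If $\G_\alpha\ne0$ in \eqref{eq:dec}, then $-\alpha\in G_X$ by \eqref{eq:recover} and the previous paragraph. So $\alpha$ is congruent modulo $\Pic^0Z$ to a unique $\gamma\in H_X$, and $\pi^*\G_\alpha\otimes P_\alpha\cong\pi^*\G_{X,m,\gamma}\otimes P_\gamma$. The other elements $\gamma\in H_X$ have $\G_{X,m,\gamma}=0$. This proves \eqref{eq:main}.

Finally, consider the \'etale cover $X_H=\Spec_X\bigoplus_{\alpha\in H_X}P_{-\alpha}$ of $X$. The relative canonical algebra of $X_H\to B$ is finitely generated by Theorem \ref{thm:fg}. It contains $\U_X$ and agrees with it in positive degrees. Since $c_*\OO_X$ is coherent, $\U_X$ is finitely generated too. \qed

\section{Localization of a derived equivalence}\label{sec:local}

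\subsection{Endomorphisms of the kernel}
For an open subset $W\subseteq X\times Y$, we write $\Hom_W$ for morphisms in $D(W)$ between the restrictions of two complexes.

\begin{lemma}\label{lem:end}
Let $L$ be a line bundle on $X$. For open subsets $V\subseteq X$ and $k\in\ZZ$ there are $\OO(V)$-linear isomorphisms, compatible with restriction,
\[
\Hom_{V\times Y}(\E,\E\otimes p^*L[k])\cong\bigoplus_{i+j=k}H^i(V,\wedge^jT_X\otimes L).
\]
For $k=0$, the map $s\mapsto\id_\E\otimes p^*s$ is a bijection from $H^0(V,L)$ to the left-hand side. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Put $\mathcal C=\R p_*\R\mathcal Hom(\E,\E)\in D(X)$. The left-hand side is the hypercohomology $\mathbb H^k(V,\mathcal C\otimes L)$. By \S\ref{derived}, functorially in $\W\in D(X)$,
\begin{align*}
\Hom(\W,\mathcal C)&=\Hom(\E\otimes p^*\W,\E)=\Hom(\delta_*\W,\delta_*\OO_X)\\
&=\Hom(\W\otimes\delta^*\delta_*\OO_X,\OO_X)=\Hom\Bigl(\W,\bigoplus\nolimits_j\wedge^jT_X[-j]\Bigr).
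\end{align*}
By Yoneda's lemma $\mathcal C\cong\bigoplus_j\wedge^jT_X[-j]$, which gives the first assertion. In particular, $\mathcal C$ has no cohomology in negative degrees and $\mathcal H^0(\mathcal C)\cong\OO_X$. The identity of $\E$ is a nonzero global section of this trivial line bundle, so it generates it. This gives the second assertion. For $Y$ one uses $\Psi_Y$.
\end{proof}

In particular $\End(\E)=\CC$. So $\E$ is indecomposable, and $\Supp\E$ is connected \cite[Lemma 3.9]{Huy}.

\subsection{Direct images of matched line bundles}
Let $\Lambda$ be an abelian group. By a \emph{$\Lambda$-system} on $X$ we mean line bundles $(L_\lambda)_{\lambda\in\Lambda}$, with $L_0=\OO_X$, together with isomorphisms $L_\lambda\otimes L_{\lambda'}\cong L_{\lambda+\lambda'}$ making $\bigoplus_\lambda L_\lambda$ a commutative associative $\OO_X$-algebra with unit $1\in L_0$.

\begin{proposition}\label{prop:local}
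Let $b_X\colon X\to B$ and $b_Y\colon Y\to B$ be morphisms to any variety $B$, such that $b_X(x)=b_Y(y)$ for all closed points $(x,y)\in\Supp\E$.

\textup{(i)} If $L$ and $M$ are matched, then for each $k\in\ZZ$ there is an isomorphism of $\OO_B$-modules
\[
\bigoplus_{i+j=k}R^ib_{X*}(\wedge^jT_X\otimes L)\cong\bigoplus_{i+j=k}R^ib_{Y*}(\wedge^jT_Y\otimes M).
\]

\textup{(ii)} Let $(L_\lambda)$ and $(M_\lambda)$ be $\Lambda$-systems on $X$ and $Y$, with $L_\lambda$ and $M_\lambda$ matched for each $\lambda$. Then $\bigoplus_\lambda b_{X*}L_\lambda\cong\bigoplus_\lambda b_{Y*}M_\lambda$ as $\Lambda$-graded $\OO_B$-algebras.
\end{proposition}

\begin{proof}
For an open subset $U\subseteq B$ put $X_U=b_X^{-1}(U)$, $Y_U=b_Y^{-1}(U)$ and $W=X_U\times Y_U$. By hypothesis, the three open sets
\[
X_U\times Y\ \supseteq\ W\ \subseteq\ X\times Y_U
\]
have the same intersection with $\Supp\E$. The groups in Lemma \ref{lem:end} are hypercohomology groups of complexes supported on $\Supp\E$. So for both $X_U$ and $Y_U$ they may be computed on $W$.

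\smallskip
\emph{Step 1: linearity.} Let $f\in\OO(U)$. The function $p^*b_X^*f-q^*b_Y^*f$ vanishes on $W\cap\Supp\E$, so a power of it kills all cohomology sheaves of $\E|_W$. Since $\E$ is bounded, a further power is zero in $\End_W(\E)$. But $\End_W(\E)\cong\OO(X_U)$ as a ring, by Lemma \ref{lem:end}, and this ring is reduced. Therefore
\begin{equation}\label{eq:linear}
p^*b_X^*f=q^*b_Y^*f\quad\text{in }\End_W(\E).
\end{equation}
Choose an isomorphism $\theta\colon\E\otimes p^*L\to\E\otimes q^*M$. Composition with $\theta[k]$ is a bijection
\[
\Hom_W(\E,\E\otimes p^*L[k])\longrightarrow\Hom_W(\E,\E\otimes q^*M[k]).
\]
It is compatible with shrinking $U$. It commutes with precomposition by $\End_W(\E)$, so it is $\OO(U)$-linear by \eqref{eq:linear}. Applying Lemma \ref{lem:end} and sheafifying, we obtain (i).

\smallskip
\emph{Step 2: products.} For $k=0$ we get an $\OO_B$-linear isomorphism $\tau_\theta\colon b_{X*}L\to b_{Y*}M$, characterized by
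\[
\theta\circ(\id_\E\otimes p^*s)=\id_\E\otimes q^*\tau_\theta(s)\quad\text{on }W,\qquad s\in H^0(X_U,L).
\]
Let $\theta'$ be such an isomorphism for a second pair $(L',M')$, and let $\theta''$ be the composite
\[
\E\otimes p^*L\otimes p^*L'\xrightarrow{\ \theta\ }\E\otimes q^*M\otimes p^*L'\xrightarrow{\ \theta'\ }\E\otimes q^*M\otimes q^*M'.
\]
The first arrow turns $\id_\E\otimes p^*s\otimes p^*s'$ into $\id_\E\otimes q^*\tau_\theta(s)\otimes p^*s'$. The second turns this into $\id_\E\otimes q^*\tau_\theta(s)\otimes q^*\tau_{\theta'}(s')$. Hence
\begin{equation}\label{eq:product}
\tau_{\theta''}(s\otimes s')=\tau_\theta(s)\otimes\tau_{\theta'}(s').
\end{equation}

\smallskip
\emph{Step 3: scalars.} Since $\End(\E)=\CC$, each $\theta$ is unique up to a scalar. To prove (ii) it remains to choose these scalars compatibly. Let $\Lambda_+$ be the set of $\lambda$ with $b_{X*}L_\lambda\ne0$, or equivalently $b_{Y*}M_\lambda\ne0$. As $X$ is integral, two nonzero local sections have nonzero product on their common domain. Thus $\Lambda_+$ is a monoid.

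For $\lambda\in\Lambda_+$, the maps $\tau_\theta\colon b_{X*}L_\lambda\to b_{Y*}M_\lambda$ form a $\CC^*$-torsor $\Sigma_\lambda$. By \eqref{eq:product}, for $\tau\in\Sigma_\lambda$ and $\tau'\in\Sigma_{\lambda'}$ there is an element $\tau\tau'\in\Sigma_{\lambda+\lambda'}$ such that
\[
(\tau\tau')(ss')=\tau(s)\,\tau'(s')\quad\text{for all local sections }s,s'.
\]
It is unique, because some product $ss'$ is nonzero. Both algebras are commutative and associative, so this uniqueness makes $\Sigma=\bigsqcup_{\lambda\in\Lambda_+}\Sigma_\lambda$ a commutative monoid, with unit $\tau_{\id_\E}$.

The subgroup $\Sigma_0=\CC^*$ acts freely on $\Sigma$, so it injects into the group completion of $\Sigma$. Since $\CC^*$ is divisible, its identity map extends to a homomorphism $\chi\colon\Sigma\to\CC^*$. Let $\tau_\lambda$ be the unique element of $\Sigma_\lambda$ with $\chi(\tau_\lambda)=1$. Then $\tau_0(1)=1$ and $\tau_\lambda\tau_{\lambda'}=\tau_{\lambda+\lambda'}$, so $\bigoplus_\lambda\tau_\lambda$ is an isomorphism of algebras.
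\end{proof}

\section{Derived invariance of the relative canonical algebras}\label{sec:end}

\subsection{The group $G_X$}

\begin{lemma}\label{lem:stable}
One has $\varphi(G_X)=G_Y$ and $\varphi(\Pic^0Z_X)=\Pic^0Z_Y$.
\end{lemma}

\begin{proof}
Let $\alpha\in G_X$ and $\varphi(\id_X,\alpha)=(h,\beta)$. Choose a nonzero map $s\colon\omega_X^{\otimes-m}\to P_\alpha$ with $m\ge1$. By \eqref{eq:serre} and \eqref{eq:rouquier}, $\Psi_X(\delta_*s)$ is a nonzero morphism
\[
\E\otimes q^*\omega_Y^{\otimes-m}\longrightarrow(\id\times h)_*\E\otimes q^*Q_\beta .
\]
Under $\Psi_Y$ it corresponds to a nonzero map from a line bundle on the diagonal of $Y$ to a line bundle on the graph of $h$. The support of the image of this map is the whole graph, and it lies in the diagonal. Hence $h=\id_Y$.

So $\omega_X^{\otimes m}\otimes P_\alpha$ and $\omega_Y^{\otimes m}\otimes Q_\beta$ are matched. By Lemma \ref{lem:end} they have isomorphic spaces of global sections, and $\beta\in G_Y$. The symmetric argument gives the reverse inclusion. By Theorem \ref{C}(a), $\Pic^0Z_X$ and $\Pic^0Z_Y$ are the identity components of the closed subgroups $G_X$ and $G_Y$, so they correspond under $\varphi$.
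\end{proof}

\subsection{The support of the kernel}

\begin{lemma}\label{lem:support}
The map $\sigma\colon X\times Y\to\Alb Z_X$ given by $\sigma(x,y)=c_X(x)-\widehat\varphi(c_Y(y))$ is constant on $\Supp\E$.
\end{lemma}

\begin{proof}
For $\alpha\in\Pic^0Z_X$ we have $\sigma^*P_\alpha\cong p^*P_\alpha\otimes q^*Q_{-\varphi(\alpha)}$. So $\E\otimes\sigma^*P_\alpha\cong\E$ by \eqref{eq:rouquier}, and the same holds for each cohomology sheaf $\mathcal H^i(\E)$.

Let $\nu\colon C\to X\times Y$ be the normalization of an irreducible curve in $\Supp\E$. For some $i$, the quotient of $\nu^*\mathcal H^i(\E)$ by its torsion is a vector bundle of rank $r>0$. Taking determinants shows that $(\sigma\nu)^*P_{r\alpha}$ is trivial for all $\alpha$. Hence $(\sigma\nu)^*\colon\Pic^0Z_X\to\Pic^0C$ is zero. So is its dual $\Alb C\to\Alb Z_X$, and $\sigma\nu$ is constant. Thus $\sigma$ contracts every curve in the connected projective set $\Supp\E$, and is constant on it.
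\end{proof}

\subsection{Proofs of Theorems \ref{A}, \ref{B} and \ref{C}(b)}
Lemma \ref{lem:stable} gives Theorem \ref{A}(a) and the first sentence of Theorem \ref{C}(b). Translate $a_Y$ so that the constant in Lemma \ref{lem:support} is zero. This is possible because $\widehat\varphi\circ\pi_Y$ is surjective. Then Proposition \ref{prop:local} applies to $b_X=c_X$ and $b_Y=\widehat\varphi\circ c_Y$.

Part (ii), with $\Lambda=\ZZ\times H_X$, gives an isomorphism of $\Lambda$-graded $\OO_{\Alb Z_Y}$-algebras
\begin{equation}\label{eq:all}
\widehat\varphi^*\bigoplus_{(m,\alpha)\in\Lambda}c_{X*}(\omega_X^{\otimes m}\otimes P_{-\alpha})\ \cong\ \bigoplus_{(m,\alpha)\in\Lambda}c_{Y*}(\omega_Y^{\otimes m}\otimes Q_{-\varphi(\alpha)}).
\end{equation}
Keeping the degree $(0,0)$ and the degrees with $m\ge1$, we get Theorem \ref{C}(b). Keeping the degrees $(m,0)$ with $m\ge0$, we get Theorem \ref{B}(a). In degree $(0,0)$ we have an isomorphism of algebras $\widehat\varphi^*c_{X*}\OO_X\cong c_{Y*}\OO_Y$. Taking supports gives Theorem \ref{A}(b), and taking relative spectra gives Theorem \ref{A}(c).

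Finally, $\wedge^{n-j}T_X\otimes\omega_X\cong\Omega_X^j$, and likewise on $Y$. So Theorem \ref{B}(b) is part (i) of the proposition for $L=\omega_X^{\otimes(m+1)}$ and $M=\omega_Y^{\otimes(m+1)}$, in degree $k+n$. \qed

\section{Further remarks and variants}

\subsection{The numbers $N_X(m)$}
In the body of \cite{CLP}, $N_X(m)$ is defined as the number of cosets of $\Pic^0Z_X$ containing a point $\gamma$ with $H^0(X,\omega_X^{\otimes m}\otimes P_\gamma)\ne0$. This agrees with our definition. Indeed, for $\alpha\in H_X$ the sheaf $\G_{X,m,\alpha}$ is a direct summand of the direct image of $\omega_{X_H}^{\otimes m}$ (\S\ref{proofCa}), so it is a GV-sheaf by Theorem \ref{thm:nef}. It is therefore nonzero exactly when some twist of it by $\Pic^0Z_X$ has a nonzero section \cite[Lemma 7.4]{HPS}.

\subsection{Negative Kodaira dimension}\label{negative}
If $\kappa(X)=-\infty$ there is no Iitaka fibration. In this case $a_{X*}\omega_X^{\otimes m}=0$ for all $m\ge1$, by \cite[Theorem 1.1]{HPS} applied to a smooth model of the Stein factorization of $a_X$. The same holds for $Y$. If we let $Z_X$ and $Z_Y$ be points and put $G_X=G_Y=0$, then Theorem \ref{C} holds with $N_X(m)=N_Y(m)=0$ and $\U_X=\U_Y=\CC$.

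\subsection{Other Rouquier-stable subvarieties}
The proof of Lemma \ref{lem:support} works for any abelian subvariety of $\Pic^0X$ which $\varphi$ maps into $\Pic^0Y$. Hence Theorems \ref{A}(b), \ref{A}(c) and \ref{B} hold for the morphisms to the dual abelian varieties, as in \cite[\S8.1]{CLP}. Once such a subvariety is given, the proof uses only \S\ref{sec:local} and Lemma \ref{lem:support}, and none of the theorems of \S\ref{inputs}. Since negative $m$ is allowed in \eqref{eq:all}, it also gives the invariance of the relative anticanonical algebra.

The paper \cite{CLP} moreover lifts Theorem \ref{B}(b) to an isomorphism of complexes, and applies Theorem \ref{C} to motivic classes and Hodge numbers. These results are not part of Theorems \ref{A}--\ref{C}, and we have not reproved them.

\end{document}
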